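# Sharp entropy inequalities for arbitrary states of CAR systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriya proved that the triangle inequality and weak monotonicity (MONO-SSA) of the von Neumann entropy hold for even states of CAR systems and can fail otherwise. He bounded the violation of the triangle inequality by $3\log2$ and left its maximum open. We show that the maximum is $\log 2$ for both inequalities, and we compute the exact maximum over all extensions of a given marginal. We also prove a dimension-free bound that is linear in the infidelity between a state and its parity transform. The largest total violation over $n$ disjoint regions is shown to be $\frac14\log n+O(1)$. Finally, even states satisfy exactly the same linear entropy inequalities as tensor-product systems, for any number of parties.

## 1. Background and results

### Notation

A *region* is a finite subset of an infinite set of sites, and $XY$ denotes the union of disjoint regions. The algebra $\mathcal A(X)\cong M_{2^{|X|}}(\mathbb C)$ is generated by operators $a_j$, $j\in X$, obeying the canonical anticommutation relations (CAR). The grading $\Theta(a_j)=-a_j$ is implemented on $\mathcal A(X)$ by $v_X=\prod_{j\in X}(1-2a_j^*a_j)$. We write $A=A_++A_-$ for the even and odd parts of an operator. A state $\varphi$ is *even* if $\varphi\Theta=\varphi$.

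Logarithms are natural, and $h(q)=-q\log q-(1-q)\log(1-q)$. Inner products are linear in the second argument. We identify a unit vector with its vector state.

Let $S_\varphi(X)$ be the entropy of $\varphi|_{\mathcal A(X)}$. For disjoint regions $K,I,J$ put
$$
\begin{aligned}
W_\varphi(K;I,J)&=S_\varphi(I)+S_\varphi(J)-S_\varphi(KI)-S_\varphi(KJ),\\
T_\varphi(K;J)&=W_\varphi(K;\emptyset,J)=S_\varphi(J)-S_\varphi(K)-S_\varphi(KJ).
\end{aligned}
$$
MONO-SSA is the statement $W\le0$, and the triangle inequality is $T\le 0$.

We use two measures of oddness. Let $\hat\varphi=(\varphi+\varphi\Theta)/2$, and let $\rho$ be the density matrix of $\varphi|_{\mathcal A(X)}$. Define
$$
\Delta_\varphi(X)=S_{\hat\varphi}(X)-S_\varphi(X),\qquad
p_\varphi(X)=\big\|\sqrt\rho\,\sqrt{\Theta(\rho)}\big\|_1 .
$$
The first is the relative entropy of $\varphi$ with respect to $\hat\varphi$ on $\mathcal A(X)$, a standard measure of asymmetry [8]. It lies in $[0,\log2]$, is convex in $\varphi$, and increases with $X$. The second is the quantity $p_\Theta$ of [1]. It equals $1$ exactly when the marginal is even.

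### Previously known results

For tensor products, $T\le0$ is due to Araki and Lieb [4], and $W\le0$ to Lieb and Ruskai [5]. For CAR systems the following is known.

- Strong subadditivity holds for all states (Araki and Moriya [3]).
- Some pure state on two sites has $T=\log2$ (Moriya [2]).
- Even states satisfy $T\le0$ and $W\le0$, and both inequalities fail for some noneven states (Moriya [1]).
- Every state satisfies $T\le3\log2$. This is Remark 4 of [1], where the maximal value is left open. The argument compares $\varphi$ with $\hat\varphi$ term by term. If one keeps track of signs, it gives $2\log2$ for both $T$ and $W$.

Friis [6] and Amosov and Filippov [7] later studied when the two marginals of a pure fermionic state have the same spectrum. I know of no later improvement of the bounds above.

### New results

**Theorem 1 (exact maximal violation).**

(a) *Every state satisfies*
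$$
W_\varphi(K;I,J)\le\min\{\Delta_\varphi(KI)-\Delta_\varphi(I),\ \Delta_\varphi(KJ)-\Delta_\varphi(J)\}\le\log2 .
$$
*In particular, $T_\varphi(K;J)\le\Delta_\varphi(K)\le\log 2$.*

(b) *Every state $\omega$ of $\mathcal A(KI)$ has a pure extension $\psi$ to $\mathcal A(KIJ)$, where $|J|=|KI|+1$, such that*
$$W_\psi(K;I,J)=\Delta_\omega(KI)-\Delta_\omega(I).$$

So the maximum of both $T$ and $W$ is $\log2$, which answers the question in [1]. Moreover, MONO-SSA holds for all extensions of $\omega$ if and only if $\Delta_\omega(KI)=\Delta_\omega(I)$. In particular, it suffices that one of the marginals on $KI$ and $KJ$ be even.

**Corollary 2 (the two-party entropy region).** *The set of triples $(S_\varphi(I),S_\varphi(J),S_\varphi(IJ))$, over all disjoint regions and all states, is exactly*
$$
\{(x,y,z)\in[0,\infty)^3:\ z\le x+y,\ \ |x-y|\le z+\log2\}.
$$

The next theorem contains Moriya's theorems for even states as the case $p=1$.

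**Theorem 3 (linear stability).** *Every state satisfies*
$$
T_\varphi(K;J)\le 1-p_\varphi(KJ),\qquad
W_\varphi(K;I,J)\le\frac\pi2\,\big(1-p_\varphi(KIJ)\big).
$$
*The coefficient $1$ in the first inequality is optimal.*

The individual entropies of $\varphi$ and $\hat\varphi$ can differ by an amount of order $\varepsilon\log(1/\varepsilon)$, where $\varepsilon=1-p$. Theorem 3 shows that this logarithm never appears in a violation.

Next we consider many violations at once. Let $M_n$ be the supremum of $\sum_{k=1}^nW_\varphi(K_k;I_k,J_k)$ over all states and all choices of $n$ triples of disjoint regions such that $K_1I_1,\dots,K_nI_n$ are pairwise disjoint. The region $J_k$ may overlap the other triples. Theorem 1 alone gives $M_n\le n\log2$. Put
$$
\mathcal E(t)=h\Big(\frac{1-\sqrt{1-t}}2\Big),\qquad 0\le t\le1 .
$$

**Theorem 4 (total violation).** *For all $n\ge1$,*
$$
n\Big[h\Big(\frac1{2n}\Big)-\mathcal E\Big(\frac{n-1}{n^2}\Big)\Big]\le M_n\le n\,\mathcal E\Big(\frac1n\Big).
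$$
*Consequently,*
$$\tfrac14\log(en)-o(1)\le M_n\le\tfrac14\log(4en)+o(1).$$
*The supremum is unchanged if one allows only pure states and triangle inequalities. If the whole regions $K_kI_kJ_k$ are required to be pairwise disjoint, the supremum is $\log2$ for every $n$.*

Finally, we extend the positive results of [1] from two inequalities to all linear ones. Let $\Gamma_n^{\otimes}$ be the closure of the set of entropy vectors $(S(\rho_\alpha))_{\alpha\subseteq\{1,\dots,n\}}$ of states on tensor products of $n$ finite-dimensional Hilbert spaces. Let $\Gamma_n^{\rm ev}$ be the corresponding closure for even CAR states on $n$ disjoint regions.

**Theorem 5 (all linear inequalities).** *For every $n$, $\Gamma_n^{\rm ev}=\Gamma_n^\otimes$. Hence a linear entropy inequality holds for all even CAR states if and only if it holds for all tensor-product systems.*

The Jordan–Wigner transformation alone does not give this. It changes the entropies of unions of nonadjacent regions, even for even states [9].

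## 2. Preliminaries

Write $S_\varphi(K|I)=S_\varphi(KI)-S_\varphi(I)$, so that
$$W_\varphi(K;I,J)=-S_\varphi(K|I)-S_\varphi(K|J).$$
We use four standard facts.

**(F1)** The algebra $\mathcal A(KI)$ is the tensor product of $\mathcal A(I)$ and its relative commutant. Thus $S_\varphi(K|I)$ is an ordinary conditional entropy, and it is concave in $\varphi$ [5]. Hence $W_\varphi$ is convex in $\varphi$. The same factorization shows that every state of $\mathcal A(X)$ has a pure extension to $\mathcal A(XR)$ if $|R|\ge|X|$.

**(F2)** Every state satisfies $S_\varphi(K|IR)\le S_\varphi(K|I)$ [3, Theorem 10.1].

**(F3)** Let $\varphi$ be a state on $X$ and $\chi$ an even state on a disjoint region $Y$. Their densities with respect to the tracial state commute. The product of these densities defines a state with $AB\mapsto\varphi(A)\chi(B)$ for $A\in\mathcal A(X)$, $B\in\mathcal A(Y)$. For $X'\subseteq X$ and $Y'\subseteq Y$, its entropy on $X'Y'$ is $S_\varphi(X')+S_\chi(Y')$. It is even if $\varphi$ is even. See [1, Section 3].

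**(F4)** The entropy of a uniform mixture of $m$ states exceeds their average entropy by an amount in $[0,\log m]$.

The following form of twisted duality (compare [10] and [1, Lemma 1]) replaces the symmetric purification used in [1].

**Lemma 6.** *Let $\psi=\psi_++\psi_-$ be a unit vector in the Fock space of a region $\Lambda$, where $v_\Lambda\psi_\pm=\pm\psi_\pm$. Put $\psi'=\psi_++i\psi_-$. Then*
$$
\psi'(A)=\psi(A_++iv_\Lambda A_-)\qquad(A\in\mathcal A(\Lambda)), \tag{1}
$$
$$
S_\psi(\Lambda\setminus X)=S_{\psi'}(X)\qquad(X\subseteq\Lambda). \tag{2}
$$

*Proof.* Let $U$ be $1$ on the even subspace and $i$ on the odd subspace. Then $\psi'=U\psi$ and $U^*AU=A_++iv_\Lambda A_-$, which gives (1).

Let $A\in\mathcal A(X)$. An even element of $\mathcal A(\Lambda\setminus X)$ commutes with $A_+$, $A_-$ and $v_\Lambda$. An odd element commutes with $A_+$ and anticommutes with both $A_-$ and $v_\Lambda$. So $U^*\mathcal A(X)U$ commutes with $\mathcal A(\Lambda\setminus X)$. By a dimension count, these two matrix algebras are each other's commutants. The Schmidt decomposition of $\psi$ gives (2). ∎

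**Lemma 7.** *Every state $\omega$ of $\mathcal A(Y)$ has a pure extension $\psi$ to a region $\Lambda\supset Y$ with $|\Lambda|=2|Y|+1$ such that*
$$
S_\psi(\Lambda\setminus X)=S_{\hat\omega}(X)\qquad\text{for all }X\subseteq Y .
$$

*Proof.* Take a pure extension $\phi$ of $\omega$ to $YR$ with $|R|=|Y|$, and add one further site to obtain $\Lambda$. In a Jordan–Wigner representation with the new site last, $\mathcal A(YR)$ acts on the first tensor factor and $v_\Lambda=v_{YR}\otimes\operatorname{diag}(1,-1)$. Put
$$\psi=\phi\otimes\frac{|0\rangle+|1\rangle}{\sqrt2}.$$
This state extends $\omega$, and $\psi(v_\Lambda A)=0$ for every $A\in\mathcal A(Y)$. By (1), the restriction of $\psi'$ to $\mathcal A(Y)$ is $\hat\omega$. Now apply (2). ∎

## 3. The maximal violation

**Proof of Theorem 1.** (a) Take a pure extension $\psi$ of $\varphi|_{\mathcal A(KIJ)}$ to $\Lambda=KIJR$. By (2) and (F2),
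$$
-S_\varphi(K|J)=S_{\psi'}(KIR)-S_{\psi'}(IR)=S_{\psi'}(K|IR)\le S_{\psi'}(K|I).
$$
The states $\psi'$ and $\psi'\Theta$ have the same entropies. By (1), their average restricts to $\hat\varphi$ on $KI$. Concavity (F1) therefore gives $S_{\psi'}(K|I)\le S_{\hat\varphi}(K|I)$. Hence
$$
W_\varphi(K;I,J)\le S_{\hat\varphi}(K|I)-S_\varphi(K|I)=\Delta_\varphi(KI)-\Delta_\varphi(I).
$$
The other bound follows by exchanging $I$ and $J$. Both are at most $\log 2$ by (F4).

(b) Apply Lemma 7 with $Y=KI$, and put $J=\Lambda\setminus Y$. Then $S_\psi(J)=S_{\hat\omega}(KI)$ and $S_\psi(KJ)=S_{\hat\omega}(I)$. Substituting these into $W$ gives the claim. ∎

**Proof of Corollary 2.** The conditions are necessary by subadditivity and Theorem 1. For the converse, let $t=h(q)\in[0,\log2]$. We have the following building blocks.

- The even vector $\sqrt{1-q}\,|00\rangle+\sqrt q\,|11\rangle$ realizes $(t,t,0)$.
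- Even mixed states on one site realize $(t,0,t)$ and $(0,t,t)$.
- Lemma 7, applied to the vector $\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle$ on a one-site region $J$, realizes $(t,0,0)$.

By (F3), products of the even blocks realize every nonnegative combination of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These combinations form the cone $|x-y|\le z\le x+y$.

Now let $(x,y,z)$ satisfy the stated conditions, with $x\ge y$ say. Put $t=\max\{0,x-y-z\}\le\log2$. Then $(x-t,y,z)$ lies in that cone, so an even state realizes it. Its product with the state realizing $(t,0,0)$ realizes $(x,y,z)$. ∎

## 4. Linear stability

By Lemma 6, the violation for a pure state measures how entropy changes when the relative phase of $\psi_+$ and $\psi_-$ is rotated by $\pi/2$. The Hessian of the entropy is unbounded, but only a bounded part of it contributes to this change.

Let $\mathcal M$ be a full matrix algebra acting unitally on a finite-dimensional Hilbert space $\mathcal H$, and fix $\zeta,\xi\in\mathcal H$. For $z\in\mathbb C$, let $\rho(z)$ be the density matrix on $\mathcal M$ of the positive functional $A\mapsto\langle\zeta+z\xi,A(\zeta+z\xi)\rangle$. Using the matrix trace of $\mathcal M$, define
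$$
u_{\mathcal M}(z)=\operatorname{Tr}\rho(z)\log\rho(z),\qquad
D_{\mathcal M}=\tfrac12\big[u_{\mathcal M}(1)+u_{\mathcal M}(-1)-u_{\mathcal M}(i)-u_{\mathcal M}(-i)\big].
$$

**Lemma 8.** *We have $|D_{\mathcal M}|\le2\|\xi\|^2$. If $\mathcal N\subseteq\mathcal M$ is a unital full matrix subalgebra, then $|D_{\mathcal M}-D_{\mathcal N}|\le\pi\|\xi\|^2$.*

*Proof.* Add the GNS representation of the trace of $\mathcal M$ as a direct summand, with cyclic vector $\Omega$. Replace $\zeta,\xi$ by $\zeta\oplus\epsilon\Omega$ and $\xi\oplus0$. This makes all densities on $\mathcal M$ and $\mathcal N$ positive definite. By continuity as $\epsilon\to0$, it suffices to treat this case, in which $u=u_{\mathcal M}$ is smooth.

*Step 1: an integral formula.* Fix $z$ and put $\eta=\zeta+z\xi$. Choose matrix units $E_{jk}$ of $\mathcal M$ such that $\rho(z)=\sum_jr_jE_{jj}$. Then
$$
\rho(z+w)=\rho(z)+wN+\bar wN^*+|w|^2\sigma,\qquad N_{jk}=\langle E_{jk}\eta,\xi\rangle,
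$$
where $\sigma$ is the density associated with $\xi$. Put
$$
\ell_{jk}=\frac{\log r_j-\log r_k}{r_j-r_k}=\int_0^1\frac{d\lambda}{\lambda r_k+(1-\lambda)r_j},
$$
with value $1/r_j$ when $r_j=r_k$. The quadratic Taylor term of $u(z+w)$ in $w$ is
$$
\frac12\sum_{j,k}\ell_{jk}\big|wN_{jk}+\bar w\overline{N_{kj}}\big|^2+|w|^2\operatorname{Tr}\sigma(1+\log\rho(z)).
$$
This equals $\operatorname{Re}(w^2\beta_{\mathcal M}(z))$ plus a multiple of $|w|^2$, where
$$
\beta_{\mathcal M}(z)=\sum_{j,k}\ell_{jk}N_{jk}N_{kj}.
$$
Writing $z=x+iy$, we obtain $u_{xx}-u_{yy}=4\operatorname{Re}\beta_{\mathcal M}$.

Use the coordinates $z(s,t)=\frac{s+t}2+i\frac{s-t}2$, so that $\partial_s\partial_t=\frac14(\partial_x^2-\partial_y^2)$. The corners $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$ correspond to $z=1,-1,i,-i$. Therefore
$$
D_{\mathcal M}=\frac12\int_{-1}^1\!\int_{-1}^1\operatorname{Re}\beta_{\mathcal M}(z(s,t))\,ds\,dt. \tag{3}
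$$

*Step 2: one algebra.* The vectors $E_{jk}\eta$ are orthogonal, with squared norms $r_k$. Bessel's inequality gives $\sum_{j,k}|N_{jk}|^2/r_k\le\|\xi\|^2$. The logarithmic mean dominates the geometric mean, so $\ell_{jk}\le(r_jr_k)^{-1/2}$. By Cauchy–Schwarz,
$$
|\beta_{\mathcal M}|\le\sum_{j,k}\frac{|N_{jk}|}{\sqrt{r_k}}\,\frac{|N_{kj}|}{\sqrt{r_j}}\le\|\xi\|^2 .
$$
With (3), this proves the first assertion.

*Step 3: two nested algebras.* We use projections onto graphs of Tomita operators, a device familiar from proofs of the monotonicity of relative entropy [11]. Let $\overline{\mathcal H}$ be the conjugate Hilbert space. For $0<\lambda<1$, let $\Pi^\lambda_{\mathcal M}$ be the orthogonal projection onto the complex subspace
$$
\big\{(\sqrt\lambda\,A\eta,\ \sqrt{1-\lambda}\ \overline{A^*\eta}):A\in\mathcal M\big\}\subseteq\mathcal H\oplus\overline{\mathcal H}.
$$
Taking $A=E_{jk}$ gives an orthogonal basis $g_{jk}$ of this subspace, with $\|g_{jk}\|^2=\lambda r_k+(1-\lambda)r_j$. For $f_1=(\xi,0)$ and $f_2=(0,\bar\xi)$ we have
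$$
\langle g_{jk},f_1\rangle=\sqrt\lambda\,N_{jk},\qquad
\langle f_2,g_{jk}\rangle=\sqrt{1-\lambda}\,N_{kj}.
$$
Expanding the projection in this basis gives
$$
\beta_{\mathcal M}=\int_0^1\frac{\langle f_2,\Pi_{\mathcal M}^\lambda f_1\rangle}{\sqrt{\lambda(1-\lambda)}}\,d\lambda .
$$
The same formula holds for $\mathcal N$, with the same $f_1,f_2$.

Since $\mathcal N\subseteq\mathcal M$, the difference $\Pi=\Pi^\lambda_{\mathcal M}-\Pi^\lambda_{\mathcal N}$ is an orthogonal projection. Since $f_1\perp f_2$,
$$
|\langle f_2,\Pi f_1\rangle|=|\langle f_2,(\Pi-\tfrac12)f_1\rangle|\le\tfrac12\|\xi\|^2 .
$$
As $\int_0^1(\lambda(1-\lambda))^{-1/2}d\lambda=\pi$, we get $|\beta_{\mathcal M}-\beta_{\mathcal N}|\le\frac\pi2\|\xi\|^2$. Now (3) proves the second assertion. ∎

**Proof of Theorem 3.** Put $\Lambda=KIJ$ and $v=v_\Lambda$.

*Pure states.* Apply Lemma 8 with $(\zeta,\xi)$ equal to $(\psi_+,\psi_-)$ or $(\psi_-,\psi_+)$, choosing $\xi$ to be the shorter vector. Then $2\|\xi\|^2=1-|\psi(v)|$. In either case, $z=\pm1$ gives the states $\psi$ and $\psi\Theta$, and $z=\pm i$ gives the states $\psi'$ and $\psi'\Theta$. By (2),
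$$
D_{\mathcal A(X)}=S_\psi(\Lambda\setminus X)-S_\psi(X).
$$
It follows that
$$
W_\psi(K;I,J)=D_{\mathcal A(KI)}-D_{\mathcal A(I)}\le\tfrac\pi2(1-|\psi(v)|).
$$
If $I=\emptyset$, then $T_\psi(K;J)=D_{\mathcal A(K)}\le1-|\psi(v)|$.

*Mixed states.* Let $\rho$ be the density of $\varphi$ on $\mathcal A(\Lambda)$, and let $(e_m)$ be an orthonormal eigenbasis of $\sqrt\rho\,v\sqrt\rho$. Write each nonzero vector $\sqrt\rho\,e_m$ as $\sqrt{q_m}\,\psi_m$ with $\|\psi_m\|=1$. Since $\sqrt{\Theta(\rho)}=v\sqrt\rho\,v$,
$$
\rho=\sum_mq_m|\psi_m\rangle\langle\psi_m|,\qquad
\sum_mq_m|\psi_m(v)|=\|\sqrt\rho\,v\sqrt\rho\|_1=p_\varphi(\Lambda). \tag{4}
$$
Both inequalities now follow from the pure case and convexity (F1).

*Optimality.* Let $K,J$ be single sites, with $\mathcal A(K)$ acting on the first qubit. For $0<q\le\frac12$ take
$$
\psi=\sqrt{\tfrac{1-q}2}\,(|00\rangle+|11\rangle)+\sqrt{\tfrac q2}\,(|01\rangle+|10\rangle).
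$$
The marginal of $\psi$ on $K$ has eigenvalues $\frac12\pm\sqrt{q(1-q)}$. The marginal of $\psi'$ on $K$ is tracial, so $S_\psi(J)=\log2$ by (2). Hence
$$
T_\psi(K;J)=\log2-h\big(\tfrac12-\sqrt{q(1-q)}\big)=2q+O(q^2),
$$
while $1-p_\psi(KJ)=2q$. Letting $q\to0$ shows that the coefficient $1$ cannot be lowered. The case $q=\frac12$ is the example of [2]. ∎

**Remark.** If only the oddness of the marginal on $KI$ is known, the logarithm is necessary. Convexity of $\Delta$ and the decomposition (4) give
$$\Delta_\varphi(X)\le h\Big(\frac{1-p_\varphi(X)}2\Big),$$
with equality when the marginal on $X$ is pure. This is a special case of the bound in [12]. Theorem 1(a) then yields $W_\varphi(K;I,J)\le h\big(\frac{1-p_\varphi(KI)}2\big)$. By Theorem 1(b), with $I=\emptyset$ and $\omega$ pure, this bound is attained for every value of $p_\varphi(KI)$.

## 5. Many regions

Integrating eigenvalue by eigenvalue shows that, for positive semidefinite matrices $\rho,\sigma$ of equal size and equal trace,
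$$
\operatorname{Tr}\rho\log\rho-\operatorname{Tr}\sigma\log\sigma=\int_0^\infty\log\frac{\det(s+\sigma)}{\det(s+\rho)}\,ds. \tag{5}
$$
Taking $\rho=\operatorname{diag}(x+y,0)$ and $\sigma=\operatorname{diag}(x,y)$ gives
$$
(x+y)\,\mathcal E\Big(\frac{4xy}{(x+y)^2}\Big)=\int_0^\infty\log\frac{(s+x)(s+y)}{s(s+x+y)}\,ds. \tag{6}
$$
In particular, $\mathcal E(t)=\int_0^\infty\log\big(1+\frac t{4s(s+1)}\big)\,ds$. So $\mathcal E$ is increasing and concave, and $\mathcal E(0)=0$.

We also use the Lieb–Thirring inequality [13]: for $A,B\ge0$ and integers $m\ge1$,
$$
\operatorname{Tr}(A^{1/2}BA^{1/2})^m\le\operatorname{Tr}A^mB^m. \tag{7}
$$

**Lemma 9.** *Let $\varphi$ be a faithful state of $\mathcal A(X)$. There are an odd self-adjoint $L\in\mathcal A(X)$ and a number $F\in[0,1]$ such that*
$$
\varphi(L)=\varphi(L^2)=F,\qquad\Delta_\varphi(X)\le\mathcal E(F).
$$

The number $F$ is the quantum Fisher information of the family $\hat\varphi+t(\varphi-\hat\varphi)$ at $t=0$, and $L$ is its symmetric logarithmic derivative.

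*Proof.* If $X$ is empty, take $L=0$. Otherwise write the densities of $\varphi$ and $\hat\varphi$ in parity blocks:
$$
\rho=\begin{pmatrix}P&C\\C^*&Q\end{pmatrix},\qquad
\hat\rho=\begin{pmatrix}P&0\\0&Q\end{pmatrix}.
$$
Choose bases in which $P=\operatorname{diag}(x_j)$ and $Q=\operatorname{diag}(y_k)$. Since $\rho>0$, we have $C=P^{1/2}VQ^{1/2}$ with $\|V\|<1$. Define
$$
Z_{jk}=\frac{2C_{jk}}{x_j+y_k},\qquad
L=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
F=4\sum_{j,k}\frac{|C_{jk}|^2}{x_j+y_k}.
$$
Then $\varphi(L)=2\operatorname{Re}\operatorname{Tr}CZ^*=F$ and $\varphi(L^2)=\sum_{j,k}(x_j+y_k)|Z_{jk}|^2=F$. Cauchy–Schwarz gives $F^2\le F$, so $F\le1$.

For $s>0$ put $P_s=P(s+P)^{-1}$, $Q_s=Q(s+Q)^{-1}$ and $G_s=P_s^{1/2}VQ_sV^*P_s^{1/2}$. Then $\|G_s\|<1$, and the Schur complement formula gives
$$
\log\frac{\det(s+\hat\rho)}{\det(s+\rho)}=-\log\det(1-G_s)=\sum_{m\ge1}\frac{\operatorname{Tr}G_s^m}m .
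$$
Let $\widetilde V$ be a unitary matrix whose upper left block is the contraction $V$. Apply (7) to $A=P_s\oplus0$ and $B=\widetilde V(Q_s\oplus0)\widetilde V^*$. This gives
$$
\operatorname{Tr}G_s^m\le\operatorname{Tr}P_s^mVQ_s^mV^*=\sum_{j,k}|V_{jk}|^2\Big(\frac{x_jy_k}{(s+x_j)(s+y_k)}\Big)^m .
$$
Summing over $m$, we obtain
$$
\log\frac{\det(s+\hat\rho)}{\det(s+\rho)}\le\sum_{j,k}|V_{jk}|^2\log\frac{(s+x_j)(s+y_k)}{s(s+x_j+y_k)} .
$$
Integrate over $s$. By (5) and (6),
$$
\Delta_\varphi(X)\le\sum_{j,k}w_{jk}\,\mathcal E(t_{jk}),\qquad
w_{jk}=|V_{jk}|^2(x_j+y_k),\quad t_{jk}=\frac{4x_jy_k}{(x_j+y_k)^2}.
$$
Every row and column of $V$ has norm at most $1$, so $\sum w_{jk}\le\operatorname{Tr}P+\operatorname{Tr}Q=1$. Also $\sum w_{jk}t_{jk}=F$. Jensen's inequality, with the remaining weight placed at $t=0$, gives $\Delta_\varphi(X)\le\mathcal E(F)$. ∎

**Proof of Theorem 4.** We first show that
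$$
M_n=\sup\sum_{k=1}^n\Delta_\omega(X_k), \tag{8}
$$
where the supremum is over all states and all pairwise disjoint regions $X_1,\dots,X_n$.

Theorem 1(a), with $X_k=K_kI_k$, gives "$\le$". Conversely, apply Lemma 7 to $\omega$ on $Y=X_1\cdots X_n$. The resulting pure state satisfies
$$T_\psi(X_k;\Lambda\setminus X_k)=\Delta_\omega(X_k)$$
for all $k$ simultaneously. This proves (8), and shows that pure states and triangle inequalities suffice.

*Upper bound.* By continuity we may assume that $\omega$ is faithful. Let $L_k,F_k$ be given by Lemma 9 for $X_k$. We argue as in the uncertainty relation for anticommuting observables [14]. Odd operators on disjoint regions anticommute, so $L=\sum_kL_k$ satisfies $L^2=\sum_kL_k^2$. Therefore
$$
\Big(\sum_kF_k\Big)^2=\omega(L)^2\le\omega(L^2)=\sum_kF_k ,
$$
and $\sum_kF_k\le1$. Since $\mathcal E$ is concave and increasing,
$$
\sum_k\Delta_\omega(X_k)\le\sum_k\mathcal E(F_k)\le n\,\mathcal E(1/n).
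$$

*Lower bound.* Let $X_k=\{k\}$ and let $\Omega$ be the Fock vacuum. Let $\omega$ be the state of the unit vector
$$
\frac1{\sqrt2}\Big(\Omega+\frac1{\sqrt n}\sum_{k=1}^na_k^*\Omega\Big).
$$
Then $\omega(a_k^*a_k)=\frac1{2n}$ and $\omega(a_k)=\frac1{2\sqrt n}$. The one-site density matrix has determinant
$$\frac1{2n}\Big(1-\frac1{2n}\Big)-\frac1{4n}=\frac{n-1}{4n^2}.$$
A $2\times2$ density matrix with determinant $d$ has entropy $\mathcal E(4d)$. Hence
$$
\Delta_\omega(X_k)=h\Big(\frac1{2n}\Big)-\mathcal E\Big(\frac{n-1}{n^2}\Big),
$$
and (8) gives the lower bound.

The asymptotic statement follows from the expansions, as $q,t\to0$,
$$
h(q)=q\log\frac eq+O(q^2),\qquad
\mathcal E(t)=\frac t4\log\frac{4e}t+O\Big(t^2\log\frac1t\Big).
$$

*Disjoint triples.* Suppose the regions $K_kI_kJ_k$ are pairwise disjoint. Let $K,I,J$ be the unions of the $K_k$, the $I_k$ and the $J_k$. By the chain rule and (F2),
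$$
S_\varphi(K|I)=\sum_kS_\varphi(K_k|K_1\cdots K_{k-1}I)\le\sum_kS_\varphi(K_k|I_k),
$$
and likewise for $J$. Hence
$$\sum_kW_\varphi(K_k;I_k,J_k)\le W_\varphi(K;I,J)\le\log2.$$
Equality is attained by one extremal triple, with the vacuum on all the others. ∎

## 6. All linear inequalities for even states

We use Pippenger's theorem that $\Gamma_n^\otimes$ is a convex cone [15].

**Proof of Theorem 5.** Let $X_1,\dots,X_n$ be disjoint regions. The Jordan–Wigner construction gives
$$
\mathcal A(X_1\cdots X_n)=\bigotimes_{k=1}^n\mathcal B_k,\qquad
\mathcal B_k=\mathcal A(X_k)_++v_{X_1}\cdots v_{X_{k-1}}\,\mathcal A(X_k)_- ,
$$
with $\mathcal B_k\cong\mathcal A(X_k)$. For $\alpha\subseteq\{1,\dots,n\}$, put $X_\alpha=\bigcup_{k\in\alpha}X_k$ and $\mathcal B_\alpha=\bigotimes_{k\in\alpha}\mathcal B_k$.

Call a state *locally even* if it is invariant under conjugation by every $v_{X_k}$. We claim that such a state has the same entropy on $\mathcal A(X_\alpha)$ as on $\mathcal B_\alpha$.

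Both algebras are invariant under these conjugations, and both have the fixed-point algebra $\mathcal C_\alpha=\bigotimes_{k\in\alpha}\mathcal A(X_k)_+$. So both density matrices lie in $\mathcal C_\alpha$. The two matrix traces agree on $\mathcal C_\alpha$, since each is $2^{|X_\alpha|}$ times the tracial state. The two densities thus represent the same functional on $\mathcal C_\alpha$ with respect to the same trace, and so they are equal. This proves the claim.

*Proof that $\Gamma_n^\otimes\subseteq\Gamma_n^{\rm ev}$.* Given a state on $\mathcal H_1\otimes\dots\otimes\mathcal H_n$, choose the $X_k$ large enough to embed each $\mathcal H_k$ in the $+1$ eigenspace of $v_{X_k}$ in the $k$th tensor factor. The embedded state is locally even, hence even. By the claim, it has the same entropy vector.

*Proof that $\Gamma_n^{\rm ev}\subseteq\Gamma_n^\otimes$.* Let an even state have entropy vector $\mathbf s$. Take the product of $N$ copies on disjoint sets of sites, and let $X_k$ now be the union of the $N$ copies of the $k$th region. By (F3), this product state has entropy vector $N\mathbf s$.

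Average it over conjugation by the $2^n$ products of the $v_{X_k}$. The result is locally even. Its marginal on $X_\alpha$ is a uniform mixture of $2^n$ states, each of entropy $Ns_\alpha$. By (F4), its entropy vector is $N\mathbf s+\mathbf e_N$, where every coordinate of $\mathbf e_N$ lies in $[0,n\log2]$.

By the claim, $N\mathbf s+\mathbf e_N\in\Gamma_n^\otimes$. Since $\Gamma_n^\otimes$ is a closed cone, dividing by $N$ and letting $N\to\infty$ gives $\mathbf s\in\Gamma_n^\otimes$. ∎

## 7. Constants not determined here

The optimal coefficient in the MONO-SSA bound of Theorem 3 lies in $[1,\pi/2]$, and I have not determined it. In Theorem 4 the leading coefficient $\frac14$ is exact, but the upper and lower bounds on $M_n$ differ by $\frac12\log2+o(1)$.
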